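\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textit{#1.}\enspace\ignorespaces}

\title[Normal subgroups of class three]
      {Abelian subgroups and normal subgroups of class three in finite \(p\)-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite \(p\)-group with an abelian subgroup of order \(p^n\) need not
have a normal abelian subgroup of that order. We prove that it always
has a normal subgroup of order \(p^n\) and nilpotency class at most
three. There is no restriction on \(p\) or \(n\). The group also has a
characteristic subgroup of order at least \(p^n\) and class at most
eleven. The proof regards an abelian subgroup as a central filtration
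with real weights. Such filtrations can be averaged, and strict
convexity produces a characteristic one without loss of total weight.
An argument of Thompson turns bands of this filtration into normal
subgroups of small class, and an integral bounds their orders. The same
method shows that if every characteristic subgroup of a finite
\(p\)-group has \(k\) generators, then every subgroup has \(3k\)
generators, or \(4k\) when \(p=2\).
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite \(p\)-group \(P\) has an abelian subgroup of order
\(p^n\). How close to abelian can a normal subgroup of the same order be
chosen? Problem~21.51 of the \emph{Kourovka Notebook} \cite{KN}, due to
Glauberman, asks for the values of \(n\) at which it can always be
chosen abelian.

This is possible when \(p\) is odd and \(n\le5\), by Konvisser and
Jonah \cite{KJ}, and when \(n<(p+2)/2\), by Glauberman \cite{GlExist}.
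Gong, Chen and Li \cite{GCL} recently added the case \(p=5\), \(n=6\).
But for \(p\ge5\) the examples of Berkovich \cite[Theorem~14.4]{Ber}
and Glauberman \cite{Gl} show that it fails for every
\(n\ge(p+9)/2\).

For large \(n\), therefore, something has to be given up. One can
restrict the group: Gillam \cite{Gil} showed that normal abelian
replacements exist in metabelian groups, and Alperin and Glauberman
\cite{AG} gave other sufficient conditions. One can weaken normality:
for \(p\ge5\) there is an abelian subgroup of order \(p^n\) that is
normal in its normal closure \cite{GlLarge}. Or one can weaken
commutativity. Replacement by subgroups of small class was studied by
Glauberman \cite{GlSmall}; see also \cite[\S3]{GSK}. To our knowledge,
no bound independent of \(p\) and \(n\) was known for the class of a
normal subgroup of the full order \(p^n\). Our main result gives one.

\begin{theorem}\label{thm:three}
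Let \(p\) be any prime and let \(P\) be a finite \(p\)-group with an
abelian subgroup \(A\) of order \(p^n\).
\begin{enumerate}
\item[\textup{(a)}] \(P\) has a normal subgroup of order \(p^n\) and
class at most three.
\item[\textup{(b)}] If \(p\) is odd and \(A\) is elementary abelian,
this normal subgroup can be chosen of exponent dividing \(p^2\).
\item[\textup{(c)}] \(P\) has a normal subgroup of order at least
\(p^{3n/4}\) and class at most two.
\end{enumerate}
\end{theorem}

By the examples just mentioned, three cannot be replaced by one in
part~(a). We do not know whether it can be replaced by two. The
hypothesis that \(A\) is abelian is essential: if \(A\) is allowed to
have class two, there is no bound independent of \(p\)
(Proposition~\ref{prop:example}).

With a larger constant, the subgroup can be made characteristic. The
result then applies outside \(p\)-groups.

\begin{theorem}\label{thm:char}
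A finite \(p\)-group with an abelian subgroup of order \(p^n\) has a
characteristic subgroup of order at least \(p^n\) and class at most
eleven.
\end{theorem}

\begin{corollary}\label{cor:fitting}
Let \(G\) be a finite group and let \(A\) be an abelian subgroup of its
Fitting subgroup. Then \(G\) has a characteristic nilpotent subgroup of
order at least \(|A|\) and class at most eleven.
\end{corollary}

The method also compares numbers of generators. If every characteristic
subgroup of \(P\) has \(k\) generators, the theory of powerful groups of
Lubotzky and Mann \cite{LM} bounds the number of generators of an
arbitrary subgroup by \(O(k\log k)\). If one assumes only that the
abelian normal subgroups have \(k\) generators, the best possible bound
is quadratic in \(k\); see \cite{HPPS} for an account. We show that
under the first hypothesis the growth is linear.

\begin{theorem}\label{thm:rank}
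Suppose that every characteristic subgroup of a finite \(p\)-group \(P\)
can be generated by \(k\) elements. Then every subgroup of \(P\) can be
generated by \(3k\) elements if \(p\) is odd, and by \(4k\) elements if
\(p=2\).
\end{theorem}

Why should class three suffice? Give the elements of \(A\) weight one
and all other elements weight zero. Since \(A\) is abelian, weights add
under commutation, with the understanding that only the identity has
weight greater than one. Two conjugate abelian subgroups have no
abelian average, but two conjugate weight functions often do have an
average. Averaging leads to a chain of characteristic subgroups whose
composition factors have weights between zero and one, with sum at
least \(n\). Now discard the elements of weight less than \(\delta\).
In what remains, the weights below \(2\delta\) form an abelian quotient,
and the weights above \(1-2\delta\) lie in the second centre. There is a
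normal subgroup of class at most three which is as large as these two
parts together. If \(\delta\) is chosen uniformly from \((0,1/2)\), a
composition factor of weight \(t\) is counted with probability exactly
\(t\). So the expected number of factors counted is at least \(n\).

\begin{proof}[Deduction of Corollary~\ref{cor:fitting}]
The Fitting subgroup is the direct product of the characteristic
subgroups \(O_p(G)\), and \(A\) is the direct product of the subgroups
\(A\cap O_p(G)\). Apply Theorem~\ref{thm:char} to each \(O_p(G)\) and
take the product of the resulting subgroups.
\end{proof}

Section~\ref{sec:integral} derives Theorem~\ref{thm:three} from two
propositions. The first is the averaging principle, proved in
Section~\ref{sec:average}. Filtrations with real weights go back to
Lazard \cite{Laz}. Obtaining an invariant filtration as the unique
optimum of a convex problem is Kempf's method in invariant theory
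\cite{Kem}, and midpoints of filtrations on modular lattices occur in
Cornut's treatment of Harder--Narasimhan theory \cite{Cor}. The series
of intersections of five conjugates in \cite[\S3]{GCL} was our starting
point: it is a filtration in our sense if the \(r\)-fold intersections
are given weight \(r/5\).

The second proposition, proved in Section~\ref{sec:two}, is a variant
of a theorem of Thompson \cite{Tho} and its extensions by Laffey
\cite{Laf} and by Gonz\'alez-S\'anchez and Klopsch \cite{GSK}. A version
with operators appears in \cite{AZG}. The argument is theirs, adapted to
keep track of a central subgroup. Section~\ref{sec:char} proves
Theorems~\ref{thm:char} and~\ref{thm:rank}, and
Section~\ref{sec:example} contains the example of class two.

\section{Weights and the second centre}\label{sec:integral}

For a finite \(p\)-group \(X\) put \(\lambda(X)=\log_p|X|\).
Commutators are left-normed, and \(X^q\) denotes the subgroup generated
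by the \(q\)th powers. We shall use without comment that a chain of
normal subgroups of a finite \(p\)-group can be refined to a chain of
normal subgroups with factors of order \(p\).

Let \(w:P\to[0,1]\cup\{\infty\}\) be a function which takes the value
\(\infty\) at the identity and nowhere else. For \(t>0\) put
\[
 F_t=\{x\in P: w(x)\ge t\},\qquad F_{t+}=\{x\in P: w(x)>t\}.
\]
We call \(F=(F_t)_{t>0}\) a \emph{filtration in \(P\)}, with
\emph{weight function} \(w\), if each \(F_t\) is a subgroup and
\[
 [F_s,F_t]\le F_{s+t}\qquad(s,t>0).
\]
It is \emph{restricted} if also \(F_t^{\,p}\le F_{pt}\) for all \(t>0\).
The subgroups \(F_t\) need not be normal in \(P\), and their union need
not be \(P\).

By definition \(F_t=1\) for \(t>1\). Hence \(F_t\) has class at most
\(c\) when \(t>1/(c+1)\). The quotient \(F_t/F_{2t}\) is abelian, and it
is elementary abelian if \(F\) is restricted. We have \(F_{t+}=F_t\) for
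all but finitely many \(t\), so the distinction between them disappears
in integrals.

\begin{proposition}\label{prop:average}
Let \(F\) be a filtration in a finite \(p\)-group \(P\). There is a
filtration \(E\) in \(P\), consisting of characteristic subgroups, such
that
\begin{equation}\label{eq:dominate}
 \int_0^u\lambda(E_t)\,dt\ \ge\ \int_0^u\lambda(F_t)\,dt
 \qquad(0<u\le1).
\end{equation}
If \(F\) is restricted, then \(E\) can be chosen restricted.
\end{proposition}

\begin{proposition}\label{prop:two}
Let \(q=0\), or \(q=p\) with \(p\) odd, or \(q=4\) with \(p=2\). For a
group \(Y\) write \(K(Y)=Y'Y^q\), where \(Y^0=1\). Let \(X\) and \(Z\)
be normal subgroups of a finite \(p\)-group \(P\) with \(Z\le Z(X)\).
Then there is a normal subgroup \(Y\) of \(P\) such that
\[
 Z\le Y\le X,\qquad K(Y)\le Z(Y),\qquad |Y:K(Y)Z|\ge|X:K(X)Z|.
\]
In particular \(Y\) has class at most two.
\end{proposition}

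We also need a standard remark about powers. Suppose that \(p\) is odd
and \(\Phi(Y)\le Z(Y)\). Then \([x,y]^p=[x^p,y]=1\) for all
\(x,y\in Y\), so \(x\mapsto x^p\) is a homomorphism from \(Y\) to
\(\Phi(Y)\). Its kernel is \(\Omega_1(Y)\). Therefore
\begin{equation}\label{eq:omega}
 \Omega_1(Y)^p=1,\qquad |\Omega_1(Y)|\ge|Y:\Phi(Y)|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Give the nontrivial elements of \(A\) weight one and the elements
outside \(A\) weight zero. This defines a filtration, which is
restricted if \(A\) is elementary abelian.
Proposition~\ref{prop:average} gives a filtration \(E\) by
characteristic subgroups, restricted in case~(b), such that the function
\(L(t)=\lambda(E_t)\) satisfies
\begin{equation}\label{eq:total}
 \int_0^1L(t)\,dt\ge n.
\end{equation}

We prove (a) and (b) together. Let \(p^m\) be the largest order of a
normal subgroup of \(P\) of class at most three, required in case~(b) to
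have exponent dividing \(p^2\). These conditions pass to subgroups, so
it is enough to show that \(m\ge n\).

\proofstep{Large weights}
If \(\delta>1/4\), then \(E_\delta\) has class at most three. In
case~(b) its exponent divides \(p^2\), because \(p^2\delta>1\). Hence
\begin{equation}\label{eq:large}
 m\ge L(\delta)\qquad(\delta>1/4).
\end{equation}

\proofstep{Small weights}
Let \(0<\delta\le1/4\), and put
\[
 X=E_\delta,\qquad Z_1=E_{(1-\delta)+},\qquad Z_2=E_{(1-2\delta)+}.
\]
Then
\[
 Z_1\le Z_2\le E_{2\delta}\le X,\qquad [X,Z_1]=1,\qquad [X,Z_2]\le Z_1.
\]
Take \(q=0\) in case~(a) and \(q=p\) in case~(b). In both cases
\(K(X)Z_2\le E_{2\delta}\). Apply Proposition~\ref{prop:two} in
\(P/Z_1\) to \(X/Z_1\) and its central subgroup \(Z_2/Z_1\). We obtain a
normal subgroup \(Y\) of \(P\) with \(Z_2\le Y\le X\) such that
\[
 [K(Y),Y]\le Z_1,\qquad |Y:K(Y)Z_2|\ge|E_\delta:E_{2\delta}|.
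\]
Since \(Z_1\) is central in \(Y\), the class of \(Y\) is at most three.

In case~(a) put \(N=Y\). In case~(b) define \(N\) by
\(N/Z_2=\Omega_1(Y/Z_2)\). Then \(N\) is normal in \(P\). By
\eqref{eq:omega}, applied to \(Y/Z_2\), we have \(N^p\le Z_2\) and
\(|N:Z_2|\ge|Y:K(Y)Z_2|\). The elements of \(Z_2\) have weight greater
than \(1/2\), so \(Z_2^{\,p}=1\) and the exponent of \(N\) divides
\(p^2\). In both cases \(m\ge\lambda(N)\), and therefore
\begin{equation}\label{eq:small}
 m\ge L(\delta)-L(2\delta)+\lambda(E_{(1-2\delta)+})
 \qquad(0<\delta\le1/4).
\end{equation}

\proofstep{Integration}
Integrate \eqref{eq:small} over \((0,1/4)\) and \eqref{eq:large} over
\((1/4,1/2)\). This gives
\begin{align*}
 \frac m2&\ge\int_0^{1/2}L(\delta)\,d\delta
   -\int_0^{1/4}L(2\delta)\,d\delta+\int_0^{1/4}L(1-2\delta)\,d\delta\\
 &=\int_0^{1/2}L(t)\,dt-\frac12\int_0^{1/2}L(t)\,dt
   +\frac12\int_{1/2}^1L(t)\,dt
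 =\frac12\int_0^1L(t)\,dt.
\end{align*}
By \eqref{eq:total} we have \(m\ge n\). This proves (a) and (b).

\proofstep{Class two}
Let \(p^r\) be the largest order of a normal subgroup of class at most
two. For \(\delta>1/3\) we have \(r\ge L(\delta)\). For
\(0<\delta\le1/3\), the subgroup \(Z=E_{(1-\delta)+}\) lies in
\(E_{2\delta}\) and is central in \(X=E_\delta\).
Proposition~\ref{prop:two}, with \(q=0\), gives
\[
 r\ge L(\delta)-L(2\delta)+\lambda(E_{(1-\delta)+}).
\]
Integrating these two bounds over \((0,2/3)\), we obtain
\[
 \frac{2r}3\ge\frac12\int_0^{2/3}L(t)\,dt+\int_{2/3}^1L(t)\,dt
 \ge\frac n2.
\]
Thus \(r\ge3n/4\), which is (c).
\end{proof}

\section{Averaging conjugate filtrations}\label{sec:average}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Let \(\mathcal S\) be the set of filtrations \(E\) in \(P\) that satisfy
\eqref{eq:dominate} and are restricted if \(F\) is. It contains \(F\).
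For any filtration \(E\) put
\[
 \Psi(E)=\int_0^1(1-t)\,\lambda(E_t)\,dt.
\]
We show that \(\Psi\) attains its maximum on \(\mathcal S\) at exactly
one point. This is enough. Both \(\mathcal S\) and \(\Psi\) are
preserved by the automorphisms of \(P\), so the terms of the maximising
filtration are then characteristic.

\proofstep{Existence of a maximum}
Regard a weight function as a point of the cube
\([0,1]^{P\setminus\{1\}}\). It defines a filtration precisely when, for
all \(x,y\in P\),
\[
 w(xy^{-1})\ge\min\{w(x),w(y)\}
\]
and
\[
 w(x)=0\quad\text{or}\quad w(y)=0\quad\text{or}\quad
 w([x,y])\ge w(x)+w(y).
\]
The filtration is restricted precisely when \(w(x^p)\ge p\,w(x)\) for
all \(x\). These are closed conditions. If \(w_j\to w\) and \(t\) is not
a value of \(w\), then the sets \(\{w_j\ge t\}\) and \(\{w\ge t\}\)
coincide for large \(j\). By bounded convergence, \(\Psi\) and the
integrals in \eqref{eq:dominate} depend continuously on the filtration.
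Hence \(\mathcal S\) is compact and the maximum is attained. Call a
member of \(\mathcal S\) \emph{optimal} if it attains the maximum.

\proofstep{The midpoint of two filtrations}
Let \(E,\widetilde E\in\mathcal S\) have weight functions
\(w,\widetilde w\). Suppose that some subgroup \(M\) of \(P\) contains
and normalises every \(E_t\) and every \(\widetilde E_t\). For \(t>0\)
put
\[
 S_t=\{x\in M: w(x)+\widetilde w(x)\ge2t\},\qquad
 G_t=\langle S_t\rangle.
\]
The sets \(S_t\) are invariant under conjugation by \(M\), so each
\(G_t\) is normal in \(M\). The family \(G_t\) is decreasing, constant
on each of finitely many intervals closed on the right, and trivial for
\(t>1\). It therefore comes from a function
\(P\to[0,1]\cup\{\infty\}\) as in Section~\ref{sec:integral}.

For \(x,y\in M\) the inequality \(w([x,y])\ge w(x)+w(y)\) holds even
when one of the two weights is zero, because \(M\) normalises every
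\(E_t\). The same is true of \(\widetilde w\). Thus the commutator of an
element of \(S_s\) with an element of \(S_t\) lies in \(S_{s+t}\).
Working in \(M/G_{s+t}\), we conclude that \([G_s,G_t]\le G_{s+t}\). So
\(G\) is a filtration.

Suppose that \(E\) and \(\widetilde E\) are restricted. We prove
\(G_t^{\,p}\le G_{pt}\) by induction on the least \(j\ge0\) with
\(2^jt>1\). If \(j=0\), then \(G_t=1\). Otherwise we use the
Hall--Petrescu formula \cite[III.9.4]{Hup}, which implies that in any
group \(H\)
\[
 (xy)^p\equiv x^py^p\pmod{\gamma_2(H)^p\,\gamma_p(H)}.
\]
For \(H=G_t\) we have \(\gamma_p(H)\le G_{pt}\), and
\(\gamma_2(H)^p\le G_{2t}^{\,p}\le G_{2pt}\le G_{pt}\) by induction.
Hence \(x\mapsto x^pG_{pt}\) is a homomorphism on \(G_t\). It is
trivial, since \(x\in S_t\) implies \(x^p\in S_{pt}\). Thus \(G\) is
restricted.

\proofstep{A common basis}
Choose two chains of normal subgroups of \(M\),
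\[
 1=U_0<U_1<\cdots<U_d=M,\qquad 1=V_0<V_1<\cdots<V_d=M,
\]
with factors of order \(p\), the first containing all the \(E_t\) and
the second all the \(\widetilde E_t\). For \(1\le i\le d\) let
\(\pi(i)\) be the least \(j\) such that \(V_j\) meets
\(U_i\setminus U_{i-1}\), and choose an element \(x_i\) in this
intersection. Then \(x_i\in V_{\pi(i)}\setminus V_{\pi(i)-1}\).

The map \(\pi\) is a permutation of \(\{1,\dots,d\}\). For suppose that
\(\pi(h)=\pi(i)=j\) with \(h<i\). Since \(x_h\) generates
\(V_j/V_{j-1}\), some element \(x_ix_h^{\,e}\) lies in \(V_{j-1}\). It
also lies in \(U_i\setminus U_{i-1}\), contrary to the definition of
\(\pi(i)\).

It follows that each of \(U_j\) and \(V_j\) contains exactly \(j\) of
the elements \(x_i\) and is generated by them. Moreover, a subgroup of
\(M\) that contains \(j\) of the \(x_i\) meets \(j\) of the sets
\(U_i\setminus U_{i-1}\), so its order is at least \(p^j\). Put
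\[
 a_i=w(x_i),\qquad b_i=\widetilde w(x_i),\qquad c_i=(a_i+b_i)/2.
\]
For every \(t>0\) we obtain
\begin{equation}\label{eq:count}
\begin{gathered}
 \lambda(E_t)=\#\{i:a_i\ge t\},\qquad
 \lambda(\widetilde E_t)=\#\{i:b_i\ge t\},\\
 \lambda(G_t)\ge\#\{i:c_i\ge t\}.
\end{gathered}
\end{equation}
If \(a_i=b_i\) for all \(i\), then \(E_t\) and \(\widetilde E_t\) have
the same generators, so \(E=\widetilde E\).

\proofstep{Strict concavity}
Let \(0<u\le1\). By \eqref{eq:count} and the concavity of
\(a\mapsto\min\{a,u\}\),
\[
 \int_0^u\lambda(G_t)\,dt\ge\sum_i\min\{c_i,u\}
 \ge\frac12\int_0^u\bigl(\lambda(E_t)+\lambda(\widetilde E_t)\bigr)\,dt.
\]
Hence \(G\in\mathcal S\). In the same way,
\[
 \Psi(G)\ge\sum_i\Bigl(c_i-\frac{c_i^2}2\Bigr)
 =\frac{\Psi(E)+\Psi(\widetilde E)}2+\frac18\sum_i(a_i-b_i)^2.
\]
If \(E\) and \(\widetilde E\) are optimal, the last sum must vanish. We
have proved the following statement.
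\begin{equation}\label{eq:unique}
 \parbox{0.8\textwidth}{Two optimal filtrations are equal if some
 subgroup of \(P\) contains and normalises all their terms.}
\end{equation}

\proofstep{Normality and uniqueness}
Let \(E\) be optimal, and put \(M=\bigcap_{t>0}N_P(E_t)\). Every \(E_s\)
lies in \(M\), because \([E_s,E_t]\le E_t\). Suppose that \(M<P\). Since
\(P\) is a \(p\)-group, there is an element \(g\in N_P(M)\setminus M\).
The conjugate filtration \(E^g\) is optimal, and \(M^g=M\) contains and
normalises its terms. By \eqref{eq:unique} we have \(E^g=E\). This says
that \(g\in M\), a contradiction.

Every optimal filtration therefore consists of normal subgroups of
\(P\). Applying \eqref{eq:unique} to the subgroup \(P\) itself shows
that there is only one.
\end{proof}

\section{Normal subgroups of class two}\label{sec:two}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Among the normal subgroups \(Y\) of \(P\) with \(Z\le Y\le X\) and
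\(|Y:K(Y)Z|\ge|X:K(X)Z|\), choose one of least order. Write \(K=K(Y)\),
and suppose that \(R=[K,Y]\) is nontrivial. Choose a normal subgroup
\(M\) of \(P\) of index \(p\) in \(R\). Then \(R/M\) is central in
\(P/M\).

\proofstep{A perfect pairing}
Commutation defines a map \(Y\times K\to R/M\) which is a homomorphism
in each variable. Its kernels
\[
 C=\{y\in Y:[y,K]\le M\},\qquad D=\{x\in K:[Y,x]\le M\}
\]
are normal in \(P\). The groups \(Y/C\) and \(K/D\) are elementary
abelian and dual to each other, and they are nontrivial because
\(R\ne M\). In particular
\[
 |Y:C|=|K:D|>1,\qquad K\le C.
\]
As \(Z\) is central in \(Y\), we also have \(Z\le C\) and
\(K\cap Z\le D\).

\proofstep{Commutators and powers in the kernel}
We claim that \(K(C)\le D\). Certainly \(K(C)\le K\). Since
\([Y,C,C]\le[K,C]\le M\), the three subgroups lemma gives
\([C',Y]\le M\). Hence \(C'\le D\).

Suppose that \(q\ne0\). Let \(c\in C\) and \(y\in Y\), and put
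\(e=[c,y]\in K\). Modulo \(M\), the element \(e\) commutes with \(c\),
and \([e,y]\) is central of order dividing \(p\). Our choice of \(q\)
ensures that \(p\) divides \(\binom q2\). Thus
\[
 [c^q,y]\equiv e^q\equiv e^q[e,y]^{\binom q2}\equiv[c,y^q]\equiv1
 \pmod M,
\]
where the last congruence holds because \(y^q\in K\). So \(c^q\in D\),
and the claim follows.

\proofstep{Comparison of indices}
Since \(K\cap Z\le D\), we have \(|KZ:DZ|=|K:D|=|Y:C|\). Therefore
\[
 |C:K(C)Z|\ge|C:DZ|=\frac{|Y:KZ|\,|KZ:DZ|}{|Y:C|}=|Y:KZ|.
\]
As \(C<Y\), this contradicts the choice of \(Y\). Hence \([K,Y]=1\).
\end{proof}

\section{Characteristic subgroups}\label{sec:char}

The subgroup \(Y\) of Proposition~\ref{prop:two} depends on a choice of
chief factors and need not be characteristic. Averaging a second time
gives a characteristic substitute, at the cost of a constant factor in
\(\lambda\).

\begin{proposition}\label{prop:seven}
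Every finite \(p\)-group \(X\) has a characteristic subgroup of class at
most seven and order at least \(|X:X'|^{1/2}\).
\end{proposition}

\begin{proof}
Let \(Y\) be a subgroup of \(X\) of class at most two and of largest
possible order \(p^f\). Proposition~\ref{prop:two}, applied inside an
arbitrary subgroup \(H\le X\) with \(q=0\) and \(Z=1\), shows that
\begin{equation}\label{eq:sections}
 \lambda(H/H')\le f\qquad(H\le X).
\end{equation}
Give the nontrivial elements of \(Y'\) weight one, the elements of
\(Y\setminus Y'\) weight \(1/2\), and the elements outside \(Y\) weight
zero. This is a filtration in \(X\). Proposition~\ref{prop:average}
gives a filtration \(E\) by characteristic subgroups of \(X\) with
\(\int_0^{1/2}\lambda(E_t)\,dt\ge f/2\).

Let \(p^m\) be the largest order of a characteristic subgroup of \(X\)
of class at most seven. Then \(\lambda(E_t)\le m\) for \(t>1/8\), and
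\(\lambda(E_t)\le\lambda(E_{2t})+f\) for all \(t\) by
\eqref{eq:sections}. Hence
\[
 \lambda(E_t)\le m+f\cdot\#\{j\ge0:2^jt\le1/8\}.
\]
Integration over \((0,1/2)\) gives
\[
 \frac f2\le\frac m2+f\sum_{j\ge0}\frac{2^{-j}}8=\frac m2+\frac f4.
\]
So \(m\ge f/2\), and \(f\ge\lambda(X/X')\) by \eqref{eq:sections}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let \(P\) be the given group, and take \(E\) and \(L\) as in the proof
of Theorem~\ref{thm:three}, so that \eqref{eq:total} holds. Let \(p^m\)
be the largest order of a characteristic subgroup of \(P\) of class at
most eleven. Then
\begin{equation}\label{eq:twelve}
 L(t)\le m\qquad(t>1/12).
\end{equation}

Let \(0<\delta\le1/12\), and put \(X=E_\delta\) and
\(Z=E_{(1-4\delta)+}\). Then \(X'Z\le E_{2\delta}\) and
\([Z,X,X,X,X]=1\). By Proposition~\ref{prop:seven}, the group \(X/Z\)
has a characteristic subgroup \(N/Z\) of class at most seven and order
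at least \(|E_\delta:E_{2\delta}|^{1/2}\). The subgroup \(N\) has class
at most eleven. It is characteristic in \(P\), because \(X\) and \(Z\)
are. Thus
\[
 m\ge\tfrac12\bigl(L(\delta)-L(2\delta)\bigr)
   +\lambda(E_{(1-4\delta)+}).
\]
Multiply by four and integrate over \((0,1/12)\) to obtain
\[
 \frac m3\ge\int_0^{1/12}L(t)\,dt-\int_{1/12}^{1/6}L(t)\,dt
   +\int_{2/3}^1L(t)\,dt.
\]
Combining this with \eqref{eq:total} and \eqref{eq:twelve}, we find
\[
 n\le\frac m3+\int_{1/12}^{1/6}L(t)\,dt+\int_{1/12}^{2/3}L(t)\,dt
 \le\frac m3+\frac m{12}+\frac{7m}{12}=m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let \(F\) be any restricted filtration in \(P\), and let \(E\) be the
restricted filtration given by Proposition~\ref{prop:average}. Each
\(E_t/E_{2t}\) is an elementary abelian quotient of a characteristic
subgroup, so its order is at most \(p^k\). Hence
\(\lambda(E_t)\le k\cdot\#\{j\ge0:2^jt\le1\}\), and
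\begin{equation}\label{eq:rank}
 \int_0^u\lambda(F_t)\,dt\le k\sum_{j\ge0}\min\{u,2^{-j}\}
 \qquad(0<u\le1).
\end{equation}
The right side is \(3k/2\) for \(u=1/2\) and \(k\) for \(u=1/4\).

Now let \(H\le P\) with \(|H:\Phi(H)|=p^n\). Apply
Proposition~\ref{prop:two} inside \(H\), with \(X=H\) and \(Z=1\), and
with \(q=p\) or \(q=4\) according as \(p\) is odd or even. We obtain a
subgroup \(Y\) with \(K(Y)\le Z(Y)\) and \(|Y:K(Y)|\ge p^n\).

\proofstep{Odd primes}
By \eqref{eq:omega}, the group \(B=\Omega_1(Y)\) has exponent dividing
\(p\), class at most two, and order at least \(p^n\). Put \(F_t=B\) for
\(0<t\le1/2\) and \(F_t=B'\) for \(1/2<t\le1\). This is a restricted
filtration, so \eqref{eq:rank} with \(u=1/2\) gives \(n\le3k\).

\proofstep{The prime two}
Here \([x,y]^4=[x^4,y]=1\) for \(x,y\in Y\). Thus \(T=(Y')^2\) is
central in \(Y\) and has exponent dividing two. The identity
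\((xy)^4=x^4y^4[y,x]^6\) shows that \(x\mapsto x^4T\) is a homomorphism
from \(Y\) to \(K(Y)/T\). Its kernel \(B\) contains \(T\) and has order
at least \(|Y:K(Y)|\ge2^n\). Put
\[
 F_t=\begin{cases}
 B,&0<t\le1/4,\\
 B^2T,&1/4<t\le1/2,\\
 T,&1/2<t\le1.
 \end{cases}
\]
We have \(B'\le B^2\), as in any group. For \(x,y\in B\) we also have
\[
 [x,y^2]=[x,y]^2\in T,\qquad [x^2,y^2]=1,\qquad x^4\in T.
\]
Hence \([B,B^2T]\le T\), and \(B^2T\) is an abelian group whose squares
lie in \(T\). It follows that \(F\) is a restricted filtration. Now
\eqref{eq:rank} with \(u=1/4\) gives \(n\le4k\).
\end{proof}

\section{Subgroups of class two have no such replacement}
\label{sec:example}

One might expect Theorem~\ref{thm:three} to be the first case of a
theorem for subgroups of any class. It is not.

\begin{proposition}\label{prop:example}
For every prime \(p\) there is a finite \(p\)-group \(P\) with a
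subgroup \(H\) of class two such that every normal subgroup of \(P\) of
order at least \(|H|\) has class at least \(p\).
\end{proposition}

\begin{proof}
Let \(U\) be the space of polynomials over \(\mathbb F_p\) in
\(x_1,\dots,x_p\) that have degree at most one in each variable. The
group \(W=C_p\wr C_p\), of order \(p^{p+1}\), acts on \(U\) by
translating the variables and permuting them cyclically. Its centre has
order \(p\) and is generated by the element \(z\) that adds one to every
variable. Taking finite differences gives
\[
 (z-1)^{p-1}(x_1\cdots x_{p-1})=(p-1)!\ne0.
\]
Let \(V\) be the direct sum of \(p+1\) copies of \(U\), and put
\(P=V\rtimes W\). The kernel of \((z-1)^{p-1}\) on \(V\) has codimension
at least \(p+1\).

Let \(e\in W\) be the translation \(x_1\mapsto x_1+1\). On \(V\) we have
\(e\ne1\) and \((e-1)^2=0\). So \(H=V\langle e\rangle\) has class two
and order \(p|V|\).

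Suppose that \(N\) is normal in \(P\) and \(|N|\ge p|V|\). The image of
\(N\) in \(W\) is a nontrivial normal subgroup, so it contains \(z\).
Also \(|N\cap V|\ge|N|/|W|\ge|V|/p^p\). Thus \(N\cap V\) has codimension
at most \(p\) in \(V\) and is not annihilated by \((z-1)^{p-1}\). It
follows that \(\gamma_p(N)\ne1\).
\end{proof}

\end{document}
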